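\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Rosenthal inequalities for mixtures]{A short proof of the sharp Rosenthal inequalities\\ for mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chasapis, Eskenazis and Tkocz on sharp Rosenthal inequalities for mixtures of a fixed symmetric distribution, which includes the classical case of symmetric summands. The proof also removes an integrability assumption and shows that identically distributed summands are asymptotically extremal for every $p>2$.
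\end{abstract}

\maketitle

\section{Introduction}

Rosenthal's inequality \cite{R} controls the $p$th moment of a sum of independent random variables by just two quantities, its variance and the sum of the $p$th moments of its terms. Write $\|Y\|_p=(\E|Y|^p)^{1/p}$ and call $Y$ symmetric if $Y$ and $-Y$ have the same law. For $p>2$, the inequality says that there is a smallest finite constant ${\bf C}_p$ for which all finite sequences of independent symmetric random variables satisfy
\[
\left\|\sum_{j=1}^n X_j\right\|_p \leq {\bf C}_p\max\left\{\left(\sum_{j=1}^n \|X_j\|_2^2\right)^{1/2}, \left(\sum_{j=1}^n \|X_j\|_p^p\right)^{1/p}\right\}.
\]

Johnson, Schechtman and Zinn \cite{JSZ} showed that ${\bf C}_p$ grows like $p/\log p$. Following work of Prokhorov \cite{Pr} and of Pinelis and Utev \cite{PU}, Utev \cite{U} computed ${\bf C}_p$ for $p\geq4$. The range $2<p<4$ was settled independently by Ibragimov and Sharakhmetov \cite{ISh} and by Figiel, Hitczenko, Johnson, Schechtman and Zinn \cite{FHJSZ}, by way of Rademacher sums and the sharp Khinchin inequality \cite{H}. Later, Pinelis \cite{P} obtained exact bounds for centred summands when $2<p\leq3$ or $p\geq5$, developing for the latter range a calculus of variations for L\'evy measures.

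Chasapis, Eskenazis and Tkocz \cite{CET} solved the underlying extremal problem for summands which are mixtures of any given symmetric law. This covers, for instance, symmetric unimodal variables and Gaussian mixtures. Their proof rests on three earlier theorems. For $2<p<4$, they quote the upper bound from \cite{FHJSZ,ISh}. For $p\geq4$, they reduce to identically distributed summands by Utev's Poissonisation theorem, apply his theorem on the extremality of three-point laws, and then Poissonise again.

The purpose of this note is to prove their theorem from first principles, using none of these results and no form of Khinchin's inequality. For $2<p<4$, we integrate a pointwise bound on a product of characteristic functions. For $p\geq4$, we show that the $p$th moment is nondecreasing along a path leading directly from the given sum to the extremal one.

\section{Results}

Fix a symmetric random variable $V$. A \emph{$V$-mixture} is a random variable distributed as $RV$, where $R\geq0$ is independent of $V$. If $V$ is a random sign, these are all the symmetric random variables. As in \cite{CET}, let $\cU_V(n,p,A,B)$ be the set of $n$-tuples $X=(X_1,\dots,X_n)$ of independent $V$-mixtures such that
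\[
\sum_{j=1}^n \E X_j^2\leq A^2 \qquad\text{and}\qquad \sum_{j=1}^n \E|X_j|^p\leq B^p,
\]
and put
\[
M_V(p,A,B)=\sup\left\{\E\left|\sum_{j=1}^n X_j\right|^p:\ n\geq1,\ X\in\cU_V(n,p,A,B)\right\}.
\]

\begin{theorem}\label{thm:main}
Let $p>2$, let $A,B>0$ and let $V$ be symmetric with $0<\|V\|_p<\infty$. If $2<p<4$, then
\begin{equation}\label{eq:small}
M_V(p,A,B)=B^p+\|Z\|_p^pA^p,
\end{equation}
where $Z$ is a standard Gaussian random variable. If $p\geq4$, set
\[
c=\left(\frac{B^p}{A^2}\frac{\|V\|_2^2}{\|V\|_p^p}\right)^{\frac1{p-2}},\qquad
\lambda=\left(\frac AB\frac{\|V\|_p}{\|V\|_2}\right)^{\frac{2p}{p-2}}.
\]
Then
\begin{equation}\label{eq:large}
M_V(p,A,B)=c^p\,\E\left|\sum_{k=1}^{\xi}\tilde V_k\right|^p,
\end{equation}
where $\xi,\tilde V_1,\tilde V_2,\dots$ are independent, $\xi$ is Poisson with mean $\lambda\p{V\neq0}$, and each $\tilde V_k$ has the law of $V$ conditioned on $\{V\neq0\}$. In both ranges, the supremum does not change if it is restricted to identically distributed summands.
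\end{theorem}

This is Theorem 1 of \cite{CET} with two additions. First, \eqref{eq:small} is proved there under the assumption that $V\in L_{p+\delta}$ for some $\delta>0$. Second, the assertion about identically distributed summands is obtained there for $p\geq3$, and the remaining range is left as a question in \cite[Remark~11]{CET}.

\section{Proof of Theorem \ref{thm:main}}

Throughout, $S=X_1+\dots+X_n$.

\subsection{The range $2<p<4$}

For a symmetric random variable $X\in L_2$, let
\[
\phi_X(t)=\E\cos(tX),\qquad \delta_X(t)=\phi_X(t)-1+\tfrac12t^2\,\E X^2.
\]
Since $\cos x\geq1-x^2/2$, we have $\delta_X\geq0$. For $2<p<4$, the integral $\kappa_p=\int_0^\infty(\cos t-1+t^2/2)t^{-p-1}\dd t$ is positive and finite, so a change of variables and Tonelli's theorem give
\begin{equation}\label{eq:fourier}
\E|X|^p=\frac1{\kappa_p}\int_0^\infty\delta_X(t)\frac{\dd t}{t^{p+1}}.
\end{equation}
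Comparing moments through such formulae is a classical device, see von Bahr and Esseen \cite{BE} and Haagerup \cite{H}. Closest to our use of \eqref{eq:fourier} are the papers of Lata\l a \cite{La} and Lis \cite{Li} on Gaussian approximation of moments. The point here is that the sharp Rosenthal inequality holds already for the integrands.

\begin{lemma}\label{lm:char}
Let $X_1,\dots,X_n\in L_2$ be independent and symmetric, and let $\sigma^2=\sum_j\E X_j^2$. Then
\[
\delta_S(t)\leq\delta_{\sigma Z}(t)+\sum_{j=1}^n\delta_{X_j}(t),\qquad t\in\R.
\]
\end{lemma}

\begin{proof}
Fix $t$ and write $\phi_j=\phi_{X_j}(t)$, $\delta_j=\delta_{X_j}(t)$ and $u=\sigma^2t^2/2$. The claim reads
\[
\prod_j\phi_j\leq e^{-u}+\sum_j\delta_j.
\]

Suppose first that all the $\phi_j$ are nonnegative, and let $v=\sum_j(1-\phi_j)$. Then $u-v=\sum_j\delta_j$ and $0\leq v\leq u$. As $\phi_j\leq e^{\phi_j-1}$ and $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, we get
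\[
\prod_j\phi_j\leq e^{-v}\leq e^{-u}+(u-v),
\]
as required.

If instead some $\phi_k$ is negative, then $\prod_j\phi_j\leq|\phi_k|=-\phi_k$, so it is enough to check that $\phi_k+\delta_k\geq0$. This follows by putting $x=tX_k$ and taking expectations in
\[
\cos x+\left(\cos x-1+\tfrac12x^2\right)\geq0,\qquad x\in\R.
\]
To see the latter, note that for $|x|\leq\pi/2$ both terms are nonnegative. For $|x|\geq\pi/2$ we have $\cos x\geq\pi/2-|x|$, so the left side is at least $\pi-3+\frac12(|x|-2)^2>0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:small}]
Let $X\in\cU_V(n,p,A,B)$. By Lemma \ref{lm:char} and \eqref{eq:fourier},
\[
\E|S|^p\leq\E|\sigma Z|^p+\sum_{j=1}^n\E|X_j|^p\leq\|Z\|_p^pA^p+B^p.
\]

For sharpness, as in \cite{FHJSZ,CET}, we let small values carry the variance and rare large values carry the $p$th moment, but we put both into a single law. Rescaling $V$ does not change the class of $V$-mixtures, so assume that $\|V\|_2=1$. Fix $0<a<A$ and $0<b<B$. For large $n$, let $X_1,\dots,X_n$ be i.i.d.\ copies of $RV$, where
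\[
R=\begin{cases} n & \text{with probability } \rho_n=(b/\|V\|_p)^p\,n^{-p-1},\\ a/\sqrt n & \text{with probability } 1-\rho_n.\end{cases}
\]
As $n\to\infty$, we have $n\E X_1^2\to a^2$ and $n\E|X_1|^p\to b^p$, so eventually $X\in\cU_V(n,p,A,B)$. For fixed $t$,
\[
\phi:=\phi_{X_1}(t)=\phi_V(at/\sqrt n)+O(\rho_n)=1-\frac{a^2t^2}{2n}+o(1/n),
\]
and hence
\[
\delta_S(t)-n\delta_{X_1}(t)=\phi^n-1+n(1-\phi)\longrightarrow\delta_{aZ}(t).
\]
The left side is nonnegative, because $1-\phi^n=(1-\phi)(1+\phi+\dots+\phi^{n-1})\leq n(1-\phi)$. Fatou's lemma and \eqref{eq:fourier} therefore give $\liminf_n\E|S|^p\geq b^p+\|Z\|_p^pa^p$. It remains to let $a\to A$ and $b\to B$.
\end{proof}

\subsection{The range $p\geq4$}

For a symmetric random variable $X\in L_p$ and $s\in\R$, consider the gain from adding $X$ to $s$,
\begin{equation}\label{eq:D}
D_X(s)=\E|s+X|^p-|s|^p=p(p-1)\int_0^1(1-u)\,\E\big[X^2|s+uX|^{p-2}\big]\dd u.
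\end{equation}
The second equality is Taylor's formula, whose linear term has mean zero. It shows that $D_X$ is nonnegative, even and convex.

The next lemma is an infinitesimal counterpart of Utev's three-point theorem. We derive it from the concavity property behind Hanner's inequality \cite{Ha}, whose short proof we include.

\begin{lemma}\label{lm:gain}
Let $p\geq4$ and let $V\in L_p$ be symmetric. Let $X_j$ be distributed as $R_jV$, where $R_j\geq0$ is independent of $V$. If $\sum_{j=1}^n\E R_j^2\leq\lambda$ and $\sum_{j=1}^n\E R_j^p\leq\lambda$, then
\[
\sum_{j=1}^nD_{X_j}(s)\leq\lambda D_V(s),\qquad s\in\R.
\]
\end{lemma}

\begin{proof}
By evenness we may fix $s\geq0$. Let $q=p-2\geq2$. The continuous function
\[
h(y)=|y^{1/q}+s|^q+|y^{1/q}-s|^q,\qquad y\geq0,
\]
is concave. Indeed, for $y>0$ and $z=sy^{-1/q}$,
\[
h'(y)=(1+z)^{q-1}+\sgn(1-z)|1-z|^{q-1}=(q-1)\int_{z-1}^{z+1}|w|^{q-2}\dd w.
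\]
Since $z+1\geq|z-1|$, this is nondecreasing in $z\geq0$, and so nonincreasing in $y$.

By \eqref{eq:D} and the symmetry of $V$, for $r\geq0$ we have
\[
D_{rV}(s)=r^2G(r^q),\qquad\text{where}\quad G(y)=\frac{p(p-1)}2\int_0^1(1-u)\,\E\big[V^2h(|uV|^qy)\big]\dd u.
\]
The function $G$ is finite, nonnegative and concave on $[0,\infty)$. Let $\alpha+\beta y$ be a supporting line of $G$ at $y=1$. Since $\alpha+\beta y\geq G(y)\geq0$ for all $y\geq0$, both $\alpha$ and $\beta$ are nonnegative. Moreover, $D_{rV}(s)\leq\alpha r^2+\beta r^p$, with equality at $r=1$. Conditioning on $R_j$, we conclude that
\[
\sum_jD_{X_j}(s)\leq\alpha\sum_j\E R_j^2+\beta\sum_j\E R_j^p\leq\lambda(\alpha+\beta)=\lambda D_V(s).\qedhere
\]
\end{proof}

We now delete the $X_j$ at random while adding copies of $V$ at a constant rate. The interpolation is in the spirit of Le Cam's operator approach to Poisson approximation \cite{LC} and of Pinelis' differentiation of moments with respect to the L\'evy measure \cite{P}. Convexity of the second derivative of $|x|^p$, which enters through $D_X$, is also the hypothesis of Utev's Poissonisation theorem.

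\begin{proof}[Proof of \eqref{eq:large}]
The numbers $c$ and $\lambda$ solve the equations $\lambda\|cV\|_2^2=A^2$ and $\lambda\|cV\|_p^p=B^p$. Replacing $V$ by $cV$, we may assume that $c=1$. The constraints defining $\cU_V(n,p,A,B)$ are then exactly the hypotheses of Lemma \ref{lm:gain}. Let $T_m=V_1+\dots+V_m$, where the $V_k$ are i.i.d.\ copies of $V$, and let $N_t$ be an independent Poisson random variable with mean $\lambda t$. Discarding the zero terms (Poisson thinning) shows that $T_{N_1}$ has the law of $\sum_{k=1}^\xi\tilde V_k$. Thus we have to prove that $M_V(p,A,B)=\E|T_{N_1}|^p$.

Take $X\in\cU_V(n,p,A,B)$. For $0\leq t\leq1$, put
\[
W_t=\sum_{j=1}^n\theta_jX_j+T_{N_t},\qquad F(t)=\E|W_t|^p,
\]
where the $\theta_j$ are Bernoulli with mean $1-t$, and all the variables $\theta_j,X_j,V_k,N_t$ are independent. Then $F(0)=\E|S|^p$ and $F(1)=\E|T_{N_1}|^p$. Explicitly,
\[
F(t)=\sum_{I\subseteq\{1,\dots,n\}}\sum_{m=0}^\infty(1-t)^{|I|}t^{n-|I|}\,e^{-\lambda t}\frac{(\lambda t)^m}{m!}\;\E\bigg|\sum_{j\in I}X_j+T_m\bigg|^p.
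\]
The expectations here are $O((m+1)^p)$ by the triangle inequality, so we may differentiate term by term. The product rule, together with the identities
\[
\frac{\dd}{\dd t}\E g(N_t)=\lambda\E\big[g(N_t+1)-g(N_t)\big],\qquad \frac{\dd}{\dd t}\E g(\theta_j)=-\big(g(1)-g(0)\big)
\]
for $g$ of polynomial growth, gives
\[
F'(t)=\lambda\E D_V(W_t)-\sum_{j=1}^n\E D_{X_j}(W_t-\theta_jX_j).
\]
Now $D_{X_j}$ is convex, while $\theta_jX_j$ has mean zero and is independent of $W_t-\theta_jX_j$. By Jensen's inequality, $\E D_{X_j}(W_t-\theta_jX_j)\leq\E D_{X_j}(W_t)$. Lemma \ref{lm:gain} thus yields
\[
F'(t)\geq\E\bigg[\lambda D_V(W_t)-\sum_{j=1}^nD_{X_j}(W_t)\bigg]\geq0,
\]
and so $\E|S|^p\leq\E|T_{N_1}|^p$.

For sharpness, let $n\geq\lambda$ and let $X_1,\dots,X_n$ be i.i.d.\ copies of $RV$, where $R$ is Bernoulli with mean $\lambda/n$. Then $X\in\cU_V(n,p,A,B)$ and
\[
\E|S|^p=\sum_{m=0}^n\binom nm\left(\frac\lambda n\right)^m\left(1-\frac\lambda n\right)^{n-m}\E|T_m|^p.
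\]
The binomial weights tend to $e^{-\lambda}\lambda^m/m!$, so $\liminf_n\E|S|^p\geq\E|T_{N_1}|^p$ by Fatou's lemma.
\end{proof}

The examples used for sharpness were identically distributed in both ranges, so the proof of Theorem \ref{thm:main} is complete.

\begin{remark}
The concavity of $h$ also shortens the main analytic step in the log-concave results of \cite{CET}, which occupies Lemmas 14--16 there. Let $p>4$ and $s=1$, so that $h$ is strictly concave. For real $\alpha,\beta,\gamma$, let $H(x)=|x+1|^p+|x-1|^p-\alpha-\beta x^2-\gamma x^p$. For $x>0$,
\[
\frac{H'(x)}x=p(p-1)\int_0^1h(u^qx^q)\,\dd u-2\beta-p\gamma x^q
\]
is a strictly concave function of $x^q$. Hence $H'$ has at most two positive zeros, and if it has two, its signs are $-,+,-$. By Rolle's theorem, $H$ has at most three positive zeros, and if it has three, its signs are $+,-,+,-$. This is \cite[Lemma~16]{CET}.
\end{remark}

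\section{Further directions}

For summands which are only assumed to be centred, the ranges $3<p<4$ and $4<p<5$ were left open in \cite{P}. Formula \eqref{eq:fourier} needs no symmetry, so an extension of Lemma \ref{lm:char} to centred variables would settle the first of these. Our proof of the lemma does not give such an extension, since it uses that the characteristic functions are real. The second range appears to need a further idea, as it is symmetry that brings the concave function $h$ into Lemma \ref{lm:gain}.

\end{document}
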